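\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\ed}{{\rm ed}}
\newcommand{\forb}{{\rm Forb}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MI}{{\rm MI}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title[Random graphs with arbitrary edge probabilities]{On coloring random graphs with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the random graph that contains each pair $ij$ independently with its own probability $p_{ij}$. Call a vector $x\in[0,1]^n$ admissible if, on every set of coordinates, $\sum_{i<j}-\log(1-p_{ij})x_ix_j$ is at most $\sum_i x_i\log(1/x_i)$. We show that admissible vectors determine the order of the largest $m$-colorable induced subgraph of $G$ to within $o(m\tau\log(n/\tau))$, where $\tau$ is Tur\'an's lower bound for the independence number. This holds for all $m$ and all matrices with $\max p_{ij}\to0$ and $\tau=o(n)$. No block structure or limit object is assumed.

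If the $p_{ij}$ are within a constant factor of some $p_0$ with $1/n\ll p_0\ll1$, then the chromatic number and the fractional chromatic number of $G$ are both asymptotic to the least number of admissible vectors whose sum is the all-ones vector. These results extend the theorems of Frieze and {\L}uczak on $\mathbb G(n,p)$. We also find, on $[1/3,2/3]$, the edit distance function of the property of forbidding a $W$-random graph, for graphons $W$ bounded away from $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs, and $\log$ is the natural logarithm. Put $V=[n]=\{1,\dots,n\}$. Let $P=(p_{ij})$ be a symmetric $n\times n$ matrix with zero diagonal and entries in $[0,1)$. We write $G\sim\GG(P)$ if $G$ is the graph on $V$ that contains each pair $ij$ independently with probability $p_{ij}$. Equal probabilities give the model $\GG(n,p)$.

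Parameters may depend on $n$ unless they are called fixed, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. For a nonnegative vector $x$, the sum of its entries is $|x|$, and $x_S$ is the vector that agrees with $x$ on $S$ and is zero elsewhere.

\subsection{Coloring results for inhomogeneous random graphs}

Martin and Riasanovsky~\cite{MR} computed the edit distance function of the property of forbidding a random graph, over a range of densities, by reducing it to a coloring problem. They closed with questions about inhomogeneous random graphs. There even the ordinary coloring problem is understood only in special models, and it is the main subject of this paper.

Bollob\'as~\cite{Bol} found the chromatic number of $\GG(n,p)$ for fixed $p$. The sparse case is as follows.

\begin{thm}[Frieze~\cite{Fri}, {\L}uczak~\cite{Luc}]\label{thm:FL}
If $p\to0$, $np\to\infty$ and $G\sim\GG(n,p)$, then a.a.s.
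\[
\alpha(G)=(1+o(1))\,\frac{2\log(np)}{p},\qquad \chi(G)=(1+o(1))\,\frac{np}{2\log(np)}.
\]
\end{thm}

Dole\v{z}al, Hladk\'y and M\'ath\'e~\cite{DHM} determined the clique number of the random graph given by a fixed graphon. Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} determined the chromatic number of dense block models with a fixed number of blocks. Isaev and Kang extended this to $n^{o(1)}$ blocks and densities down to $n^{-1/4+\eps}$~\cite{IK1}, and to several classes of graphons~\cite{IK2}. All of these results rely on a low-complexity description of $P$. For general $P$ there are concentration bounds~\cite{Kan}, and there are lower bounds for random subgraphs of a given graph~\cite{AKS,MW}, but we know of no earlier asymptotic formula.

\begin{defn}\label{def:adm}
Put $L_{ij}=-\log(1-p_{ij})$. For $x\in[0,1]^V$, let
\[
q(x)=\sum_{i<j}L_{ij}x_ix_j,\qquad h(x)=\sum_i x_i\log(1/x_i).
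\]
We call $x$ \textbf{admissible} if $q(x_S)\le h(x_S)$ for all $S\subseteq V$. Let $\alpha_m^*(P)$ be the maximum of $|x^1|+\dots+|x^m|$ over admissible vectors with $x^1+\dots+x^m\le\one$. Let $\chi^*(P)$ be the least number of admissible vectors whose sum is $\one$.
\end{defn}

Informally, about $e^{h(x)}$ sets resemble a random set with marginals $x$, and each is independent with probability about $e^{-q(x)}$. Testing this first moment condition on every $S$ is an idea from~\cite{DHM,MPST}. In those papers $\log(1/x_i)$ is replaced by $\log n$. Section~\ref{sub:scales} shows that no single value can replace it in general.

Let $\bar d(S)$ be the expected average degree of $G[S]$, and define
\[
\tau=\tau(P)=\max_{\emptyset\ne S\subseteq V}\frac{|S|}{1+\bar d(S)}.
\]
This is the best lower bound on $\EE[\alpha(G)]$ that Tur\'an's theorem supplies. In $\GG(n,p)$ we have $\tau\sim1/p$, so Theorem~\ref{thm:FL} says that $\alpha(G)\sim2\tau\log(n/\tau)$. Write $\alpha_m(G)$ for the largest order of an $m$-colorable induced subgraph of $G$. Our main result is the following.

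\begin{thm}\label{thm:main}
Let $P$ be any matrix with $\max p_{ij}\to0$ and $\tau=o(n)$, and let $m=m(n)$ be any positive integer. If $G\sim\GG(P)$, then a.a.s.
\[
\alpha_m(G)=\alpha_m^*(P)+o\bigl(m\tau\log(n/\tau)\bigr).
\]
\end{thm}

For large $n$ we always have $\alpha_m^*(P)\le3m\tau\log(n/\tau)$, and the theorem is an asymptotic formula whenever this bound has the right order. Here is one such case.

\begin{cor}\label{cor:alpha}
Suppose that $\max p_{ij}\to0$, that all expected degrees are at most $\Delta\to\infty$, and that $\tau=O(n/\Delta)$. Then a.a.s.\ $\alpha(G)=(1+o(1))\,\alpha_1^*(P)$.
\end{cor}

If $G$ is formed by keeping each edge of a graph $\Gamma$ with probability $p$, then $\tau\le\alpha(\Gamma)/p$. So Corollary~\ref{cor:alpha} applies, for $1/r\ll p\ll1$, to every $r$-regular $\Gamma$ with $\alpha(\Gamma)=O(n/r)$, however small $r$ is compared with $n$. Regular claw-free graphs are examples.

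Next we treat the chromatic number and the fractional chromatic number $\chi_f$.

\begin{thm}\label{thm:chi}
Fix $C\ge1$, and let $p_0\to0$ with $np_0\to\infty$. Let $P$ be any matrix with $p_{ij}\le p_0$ for all $i,j$ and $\tau\le C/p_0$. If $G\sim\GG(P)$, then a.a.s.
\[
\chi(G)=(1+o(1))\,\chi_f(G)=(1+o(1))\,\chi^*(P).
\]
\end{thm}

The condition on $\tau$ holds if $p_0/C\le p_{ij}\le p_0$ for all $i\neq j$. It also holds for random subgraphs of any graph with independence number at most $C$. It fails if the probabilities vanish inside a large block, a case that~\cite{IK1} permits.

The formula becomes explicit for dot product graphs of any dimension.

\begin{cor}\label{cor:psd}
In Theorem~\ref{thm:chi}, suppose also that $p_{ij}=\langle v_i,v_j\rangle$ for $i\ne j$, where $\|v_i\|^2\le p_0$. Put $d_*=\max_S\bar d(S)$. Then a.a.s.\ $\chi(G)=(1+o(1))\,d_*/(2\log d_*)$.
\end{cor}

\subsection{The edit distance function}

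Let $\forb(F)$ be the class of graphs with no induced copy of $F$. For a hereditary property $\hh$, the \emph{edit distance function} $\ed_\hh(p)$ is the limit, as $k\to\infty$, of the expected proportion of pairs that must be changed to bring $\GG(k,p)$ into $\hh$. See~\cite{AS,BM,Mar}.

\begin{thm}[Martin--Riasanovsky~\cite{MR}]\label{thm:MR}
Fix $p_0\in(0,1)$ and $p\in[1/3,2/3]$. If $F\sim\GG(n,p_0)$, then a.a.s.
\begin{equation}\label{eq:tent}
\ed_{\forb(F)}(p)=(1+o(1))\min\left\{\frac{p}{\chi(F)},\frac{1-p}{\chi(F^c)}\right\}.
\end{equation}
If $|p_0-1/2|\le(\sqrt5-2)/2$, this holds for every $p$.
\end{thm}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. To generate $\GG(n,W)$, choose independent uniform points $\xi_1,\dots,\xi_n\in[0,1]$ and take $p_{ij}=W(\xi_i,\xi_j)$. The half of our proof that constructs colorings also works for dense graphs, and it leads to an inhomogeneous form of Theorem~\ref{thm:MR}. The quantities $g_K(p)$ and $\kappa_K(W)$ below are defined in Sections~\ref{sub:crg} and~\ref{sec:ed}.

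\begin{thm}\label{thm:ed}
Fix $\beta>0$, a graphon $W$ with values in $[\beta,1-\beta]$, and $p\in[1/3,2/3]$. If $F\sim\GG(n,W)$, then a.a.s.
\[
\ed_{\forb(F)}(p)=(1+o(1))\,\frac{2\log n}{n}\cdot\inf_K\frac{g_K(p)}{\kappa_K(W)},
\]
where $K$ ranges over all colored regularity graphs. Moreover, for every $p\in(0,1/2)$ there is a graphon with two blocks for which~\eqref{eq:tent} fails.
\end{thm}

Section~\ref{sec:prelim} collects definitions and basic facts. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:chi} and their corollaries, and Section~\ref{sec:ed} proves Theorem~\ref{thm:ed}. Two examples are discussed in Section~\ref{sec:disc}, and Section~\ref{sec:quest} lists open questions.

\section{Colored regularity graphs and admissible vectors}\label{sec:prelim}

We set up admissible vectors for any colored regularity graph, so that one argument serves all of our theorems. Sections~\ref{sub:trim} and~\ref{sec:main} apply it only to ordinary colorings.

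\subsection{Background on CRGs}\label{sub:crg}

A \emph{colored regularity graph} (CRG) is a complete graph $K$ with white or black vertices and white, black or gray edges. For a vertex $a$, we give the pair $aa$ the color of $a$. A map $V(F)\to V(K)$ is an \emph{embedding} if it sends edges to black or gray pairs and nonedges to white or gray pairs. We write $F\mapsto K$ if one exists.

The CRG $K\oplus K'$ joins $K$ to $K'$ by gray edges, and $m\cdot K$ joins $m$ copies of $K$ in this way. The \emph{components} of $K$ are those of the graph of its non-gray edges. Let $M_K(p)$ be the matrix whose entry is $p$, $1-p$ or $0$ on white, black or gray pairs respectively. Let $g_K(p)$ be the minimum of $\langle y,M_K(p)y\rangle$ over probability vectors $y$ on $V(K)$.

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}[(a)]
\item {\rm(\cite{BM,MT})} The function $\ed_{\forb(F)}$ is concave, and its value at $p$ is $\min\{g_K(p):F\not\mapsto K\}$.
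\item {\rm(See~\cite{Mar})} $g_{K\oplus K'}(p)^{-1}=g_K(p)^{-1}+g_{K'}(p)^{-1}$ for $p\in(0,1)$.
\item {\rm(\cite[Lemma~31]{MR})} For $p\in(1/3,2/3)$ and $\eps\in(0,1)$, there is an integer $b$ with this property. From any CRG $K$ one can delete vertices to obtain a CRG $K'$ with components of order at most $b$ and $g_{K'}(p)\le(1+\eps)g_K(p)$.
\end{enumerate}
\end{thm}

\subsection{Orientations}\label{sub:orient}

Given $P$ and $K$, put $U=V\times V(K)$. For $u=(i,a)$ and $v=(j,b)$, let
\[
L_{uv}=\begin{cases}-\log(1-p_{ij}),& i\ne j\text{ and $ab$ is white;}\\ -\log p_{ij},& i\ne j\text{ and $ab$ is black;}\\ 0,&\text{otherwise.}\end{cases}
\]
Black pairs will occur only when the $p_{ij}$ are bounded away from $0$. For $J\subseteq U$, let $L(J)$ be the sum of $L_{uv}$ over the unordered pairs in $J$. We regard a partial map $\sigma$ from $V$ to $V(K)$ as a subset of $U$. It embeds the subgraph of $G$ induced on its domain with probability exactly $e^{-L(\sigma)}$.

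For $x\in[0,1]^U$, put $q(x)=\frac12\langle x,Lx\rangle$ and $h(x)=\sum_ux_u\log(1/x_u)$. For $s\ge0$, we call $x$ \emph{$s$-admissible} if
\[
q(x_S)\le h(x_S)-s|x_S|\qquad\text{for all }S\subseteq U.
\]
Admissible means $0$-admissible. This condition can be checked separately on each component of $K$. We call $x$ \emph{substochastic} if $\sum_ax_{ia}\le1$ for all $i\in V$.

The next lemma is a weighted form of Hakimi's orientation theorem~\cite{Hak}.

\begin{lem}\label{lem:orient}
A vector $x$ is $s$-admissible if and only if there is a nonnegative matrix $B$ such that $B+B^T=L$ and
\[
(Bx)_u\le\log(1/x_u)-s\qquad\text{whenever }x_u>0.
\]
In particular, if $x$ is $s$-admissible and $0\le y\le x$, then so is $y$.
\end{lem}

\begin{proof}
Suppose $x$ is $s$-admissible. Give each pair $uv$ in its support a supply of $L_{uv}x_ux_v$, which may be sent to $u$ or to $v$. Give $u$ a capacity of $x_u(\log(1/x_u)-s)$. Any family of pairs with union $S$ has total supply at most $q(x_S)$, which is at most the total capacity of $S$. By the max-flow min-cut theorem, all supplies can be placed. Let $B_{uv}x_ux_v$ be the amount that $uv$ sends to $u$, and split the remaining entries of $L$ arbitrarily.

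Conversely, $q(x_S)\le\sum_{u\in S}x_u(Bx)_u$. Finally, a matrix $B$ that works for $x$ also works for $y$.
\end{proof}

\subsection{Trimming admissible vectors}\label{sub:trim}

Now let $K$ consist of $m$ white vertices with all edges gray. Then $U=V\times[m]$, embeddings are proper colorings, and $\alpha_m^*(P)$ is the largest value of $|x|$ for an admissible substochastic $x$. Put
\[
D=\log(n/\tau),\qquad N=m\tau D.
\]
Note that $\tau\ge1$, so $N\ge D$.

Since $L_{ij}\ge p_{ij}$, the definition of $\tau$ and the Cauchy--Schwarz inequality give $|S|^2\le m\tau(|S|+2L(S))$ for all $S\subseteq U$. By Jensen's inequality, every random set $I\subseteq U$ and every $x\in[0,1]^U$ satisfy
\begin{equation}\label{eq:turan}
(\EE|I|)^2\le m\tau\bigl(\EE|I|+2\,\EE L(I)\bigr),\qquad |x|^2\le m\tau\bigl(|x|+2q(x)\bigr).
\end{equation}
The second inequality is the first one for a set that contains each $u$ independently with probability $x_u$. Also $t\log(1/t)+t\le Dt+e^{-D}$ for $t\ge0$, and $|U|e^{-D}=m\tau$. Hence
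\begin{equation}\label{eq:h}
h(x)+|x|\le D|x|+m\tau .
\end{equation}

\begin{lem}\label{lem:trim}
Fix $\eps\in(0,1/2]$ and let $D$ be sufficiently large. If $x\in[0,1]^{V\times[m]}$ is admissible, then $|x|\le3N$. Moreover, there is an $\eps^2D$-admissible $y\le x$ with $|y|\ge|x|-7\eps N$ whose nonzero entries lie in $[e^{-2D},e^{-\eps D}]$.
\end{lem}

\begin{proof}
From $q(x)\le h(x)$, \eqref{eq:turan} and~\eqref{eq:h}, we get $|x|^2\le2N|x|+2N^2/D^2$. So $|x|\le3N$.

Let $S=\{u:x_u>e^{-\eps D}\}$. Then $q(x_S)\le h(x_S)\le\eps D|x_S|$, and~\eqref{eq:turan} gives $|x_S|\le m\tau(1+2\eps D)\le3\eps N$. The entries smaller than $2e^{-2D}$ sum to at most $2m\tau e^{-D}\le\eps N$. Set both kinds of entries to zero, and multiply the others by $1-\eps$ to obtain $y$. The total loss is at most $7\eps N$. For a subset $R$ of the support of $y$,
\[
q(y_R)\le(1-\eps)^2h(x_R)\le(1-\eps)h(y_R)\le h(y_R)-\eps^2D|y_R|. \qedhere
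\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

There are two steps. Section~\ref{sub:pin} extracts an admissible vector from a random coloring. Section~\ref{sub:round} turns an admissible vector into a coloring. They are combined in Sections~\ref{sub:proof} and~\ref{sub:chi}.

\subsection{From colorings to vectors}\label{sub:pin}

We reveal a small part of the coloring, after which the remaining coordinates are nearly uncorrelated in pairs. This device is due to Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}. It was used for mean-field approximations in~\cite{JKR,KS}. Condition~\eqref{eq:spread} below is a spread condition in the sense of Talagrand~\cite{Tal}.

We keep the notation of Section~\ref{sub:trim}. Shannon entropy is denoted by $H$ and mutual information by $\MI$.

\begin{lem}\label{lem:pin}
Fix $\eps\in(0,1)$. Let $\max p_{ij}$ be sufficiently small and $D$ sufficiently large. Suppose that the random set $I\subseteq U=V\times[m]$ satisfies
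\begin{equation}\label{eq:spread}
\PP[J\subseteq I]\le e^{N-L(J)}\qquad\text{for all }J\subseteq U.
\end{equation}
Then there are a set $R\subseteq U$ and a random admissible vector $y$, determined by $I\cap R$, such that $y_u\le\PP[u\in I\mid I\cap R]$ for all $u$ and $\EE|y|\ge\EE|I|-\eps N$.
\end{lem}

\begin{proof}
Put $\gamma=\eps/4$. Fix $\theta\in(0,1)$ small in terms of $\gamma$, and assume that all $L_{uv}\le\theta^3$. Let $X_u$ be the indicator of $u\in I$, and put $\nu=\EE|I|$ and $\Phi=\sum_uH(X_u)$.

\smallskip\noindent\textbf{Step 1: Preliminary bounds.}
Let $J$ be any random set with $J\subseteq I$. By~\eqref{eq:spread}, it takes the value $J_0$ with probability at most $e^{N-L(J_0)}$. Therefore
\begin{equation}\label{eq:LH}
\EE L(J)\le H(J)+N.
\end{equation}
In particular, $\EE L(I)\le\Phi+N$. An indicator with mean $t$ has entropy at most $t\log(1/t)+t$, so~\eqref{eq:h} gives $\Phi\le D\nu+N/D$. Now~\eqref{eq:turan} yields $\nu^2\le(N/D)(\nu+2D\nu+2N/D+2N)$. For large $D$ it follows that
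\begin{equation}\label{eq:apriori}
\nu\le3N,\qquad\Phi\le4ND,\qquad\EE L(I)\le4ND.
\end{equation}

\smallskip\noindent\textbf{Step 2: Choosing $R$.}
Let $u_1,u_2,\dots$ be uniform elements of $U$, independent of each other and of $I$. Put $R_t=\{u_1,\dots,u_t\}$ and $\Phi_t=\EE\sum_uH(X_u\mid X_{R_t})$, where the expectation is over $R_t$. Then $\Phi_0=\Phi$ and
\[
\Phi_t-\Phi_{t+1}=\frac1{|U|}\,\EE\sum_{u,v}\MI(X_u;X_v\mid X_{R_t}).
\]
Since $\Phi_t\ge0$, some integer $0\le t<\theta|U|$ has $\Phi_t-\Phi_{t+1}\le\Phi/(\theta|U|)$. For this $t$, subadditivity gives $\EE H(X_{R_t})\le t\Phi/|U|\le\theta\Phi$. Hence some set $R$ satisfies
\begin{equation}\label{eq:R}
H(X_R)+\theta^2\sum_{u,v}\MI(X_u;X_v\mid X_R)\le2\theta\Phi .
\end{equation}

\smallskip\noindent\textbf{Step 3: The conditional marginals are nearly admissible.}
Put $x_u=\PP[u\in I\mid X_R]$ and $x_{uv}=\PP[u,v\in I\mid X_R]$. The relative entropy of a distribution $(a_k)$ with respect to $(b_k)$ is at least $\sum_k(\sqrt{a_k}-\sqrt{b_k})^2$. So
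\[
\EE\bigl(\sqrt{x_ux_v}-\sqrt{x_{uv}}\bigr)^2\le\MI(X_u;X_v\mid X_R).
\]
We also have $x_ux_v\le(1+\theta)x_{uv}+(2/\theta)(\sqrt{x_ux_v}-\sqrt{x_{uv}})^2$. Let $S\subseteq U$ be any set determined by $X_R$. Multiplying by $L_{uv}\le\theta^3$ and summing over the pairs in $S$ gives
\[
\EE q(x_S)\le(1+\theta)\,\EE L(I\cap S)+\theta^2\sum_{u,v}\MI(X_u;X_v\mid X_R).
\]
On the other hand, by~\eqref{eq:LH} and subadditivity,
\begin{align*}
\EE L(I\cap S)&\le H(X_R)+H(I\cap S\mid X_R)+N\\
&\le H(X_R)+\EE h(x_S)+\nu+N.
\end{align*}
Together with~\eqref{eq:apriori} and~\eqref{eq:R}, these inequalities show that
\begin{equation}\label{eq:near}
\EE\bigl[q(x_S)-h(x_S)\bigr]\le12\theta ND+4N.
\end{equation}

\smallskip\noindent\textbf{Step 4: Removing the violations.}
For each value of $X_R$, let $S$ be a maximal set with $(1-\gamma)q(x_S)\ge h(x_S)$. The empty set has this property, so $S$ exists. Put $y=(1-\gamma)x_{U\setminus S}$.

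If $S'$ is disjoint from $S$, then $q(x_{S\cup S'})\ge q(x_S)+q(x_{S'})$ and $h(x_{S\cup S'})=h(x_S)+h(x_{S'})$. Maximality therefore gives $(1-\gamma)q(x_{S'})\le h(x_{S'})$. Thus $q(y_{S'})\le(1-\gamma)h(x_{S'})\le h(y_{S'})$, and $y$ is admissible.

By~\eqref{eq:near}, $\gamma\,\EE q(x_S)\le12\theta ND+4N$. Then~\eqref{eq:turan} gives
\[
(\EE|x_S|)^2\le N^2\left(\frac3D+\frac{24\theta}{\gamma}+\frac{8}{\gamma D}\right)\le\gamma^2N^2.
\]
Hence $\EE|y|\ge\nu-\gamma\nu-\gamma N\ge\nu-\eps N$.
\end{proof}

\subsection{From vectors to colorings}\label{sub:round}

As in Frieze's proof~\cite{Fri}, we combine a weak second moment bound with concentration. The difficulty is to bound the overlap of two colorings when $P$ has no symmetry. We do this one vertex at a time, using the orientation from Lemma~\ref{lem:orient} and a random order of the vertices. The use of a random order is borrowed from entropy proofs such as~\cite{Rad}.

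In this subsection $K$ is any CRG and $D$ is a free parameter.

\begin{lem}\label{lem:round}
Fix $\delta\in(0,1)$ and $A\ge1$. Put $\eta=\delta^2/(40A)$, and let $D$ be sufficiently large in terms of $\delta$ and $A$. Suppose that all $L_{uv}\le A$, and that for each $b\in V(K)$ at most $A$ of the pairs $ab$ with $a\in V(K)$ are not gray. Let $x$ be substochastic and $\delta D$-admissible, with all nonzero entries at least $e^{-2D}$.

Then, with probability at least $1-4e^{-\sqrt{|x|}/4}$, the graph $G\sim\GG(P)$ has an induced subgraph of order at least
\[
(1-e^{-\eta D})|x|-3|x|^{3/4}
\]
that embeds into $K$.
\end{lem}

\begin{proof}
We may assume $|x|>81$, since otherwise the bound is not positive. Put $\rho=e^{-\eta D}$, and take $B$ from Lemma~\ref{lem:orient} with $s=\delta D$.

\smallskip\noindent\textbf{Step 1: Random labelings.}
Form $\sigma$ by giving each $i\in V$, independently, the label $\sigma_i=a$ with probability $x_{ia}$ and no label with the remaining probability. Let $\pi$ be the law of $\sigma$. Terms that involve an unlabeled vertex are read as zero. Call a labeled vertex $i$ \emph{typical} if
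\begin{equation}\label{eq:typ}
\sum_{j\ne i}B_{(i,\sigma_i),(j,\sigma_j)}\le\log(1/x_{i\sigma_i})-\delta D/2,
\end{equation}
and let $T(\sigma)$ be the set of typical vertices.

Given $\sigma_i=a$, the left side of~\eqref{eq:typ} is a sum of independent variables in $[0,A]$. Its mean is at most $\log(1/x_{ia})-\delta D\le2D$. By Bernstein's inequality, \eqref{eq:typ} fails with conditional probability at most $e^{-\delta^2D/(18A)}\le\rho^2$. The number of labeled vertices has mean $|x|$ and variance at most $|x|$. So, by the inequalities of Chebyshev and Markov, with probability at least $1/2$,
\[
k\le|T(\sigma)|\le2|x|,\qquad\text{where }k=\bigl\lceil|x|-2\sqrt{|x|}-4\rho^2|x|\bigr\rceil.
\]
Call such a labeling \emph{good}. Let $E_\sigma$ be the event that the restriction of $\sigma$ to $T(\sigma)$ embeds $G[T(\sigma)]$ into $K$. Define
\[
X=\sum_{\sigma\text{ good}}\pi(\sigma)\,\frac{\one_{E_\sigma}}{\PP[E_\sigma]},\qquad
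Q(\sigma,\omega)=\frac{\PP[E_\sigma\cap E_\omega]}{\PP[E_\sigma]\,\PP[E_\omega]}.
\]
Then $\EE X\ge1/2$ and $\EE X^2\le\max_{\sigma\text{ good}}\EE_{\omega\sim\pi}Q(\sigma,\omega)$.

\smallskip\noindent\textbf{Step 2: Charging the overlap to vertices.}
Fix a good $\sigma$ and write $T=T(\sigma)$. For distinct $i,j\in T$, put
\[
\ell_{ij}=L_{(i,\sigma_i),(j,\sigma_j)},\qquad c_{ij}(a,b)=\min\{\ell_{ij},L_{(i,a),(j,b)}\}.
\]
Summing~\eqref{eq:typ} over $T$ gives
\begin{equation}\label{eq:total}
\sum_{\{i,j\}\subseteq T}\ell_{ij}\le2D|T|\le4D|x|.
\end{equation}
The pairs of $G$ are independent, and two events of probabilities $r$ and $r'$ occur together with probability at most $\min\{r,r'\}$. Hence
\[
\log Q(\sigma,\omega)\le\sum_{\{i,j\}\subseteq T\cap T(\omega)}c_{ij}(\omega_i,\omega_j).
\]
Split each term into a share for $i$ that is at most $B_{(i,\omega_i),(j,\omega_j)}$ and a share for $j$ that is at most $B_{(j,\omega_j),(i,\omega_i)}$. Put
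\[
c_i=\sum_{j\in T\setminus\{i\}}c_{ij}(\omega_i,\omega_j),\qquad\lambda_{ia}=\log(1/x_{ia})-\delta D/4>0.
\]
The total share of $i\in T\cap T(\omega)$ is at most $c_i$. By~\eqref{eq:typ} for $\omega$, it is also at most $\lambda_{i\omega_i}-\delta D/4\le\lambda_{i\omega_i}-2A$.

For $c,\lambda\ge0$ we have $\min\{c,\lambda-2A\}\le\lambda c/(c+2A)$, as one sees by considering whether $c+2A\le\lambda$. Therefore
\begin{equation}\label{eq:charge}
\log Q(\sigma,\omega)\le\sum_{i\in T}\lambda_{i\omega_i}\,\frac{c_i}{c_i+2A}.
\end{equation}
The right side no longer involves $T(\omega)$.

\smallskip\noindent\textbf{Step 3: Exposing $\omega$ in a random order.}
Give the vertices $i\in T$ independent uniform times $t_i\in[0,1]$, and put
\[
\zeta_i(a)=1-\prod_{j\in T:\,t_j<t_i}\left(1-\frac{c_{ij}(a,\omega_j)}{A}\right)\in[0,1].
\]
The inequality $e^{-s}\ge(2-s)/(2+s)$ for $s\ge0$ implies $\int_0^1e^{-st}\,dt\le2/(s+2)$. So, for fixed $\omega$, averaging over the times gives
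\[
\EE_t\,\zeta_i(\omega_i)\ge1-\int_0^1e^{-tc_i/A}\,dt\ge\frac{c_i}{c_i+2A}.
\]
By~\eqref{eq:charge} and Jensen's inequality,
\[
Q(\sigma,\omega)\le\EE_t\prod_{i\in T}\exp\bigl(\lambda_{i\omega_i}\zeta_i(\omega_i)\bigr).
\]

Now fix the times and expose the labels $\omega_i$ in increasing order of time. The function $\zeta_i$ is known before $\omega_i$ is exposed. For each $j$, at most $A$ labels $a$ have $c_{ij}(a,\omega_j)\ne0$. Hence
\[
\sum_a\zeta_i(a)\le\frac1A\sum_{j:\,t_j<t_i}\sum_ac_{ij}(a,\omega_j)\le\sum_{j\in T\setminus\{i\}}\ell_{ij}.
\]
By convexity, $e^{\lambda\zeta}\le1+\zeta e^{\lambda}$ for $\zeta\in[0,1]$. So the conditional expectation of the factor belonging to $i$ is at most
\[
1+\sum_{a:\,x_{ia}>0}x_{ia}e^{\lambda_{ia}}\zeta_i(a)\le1+e^{-\delta D/4}\sum_{j\in T\setminus\{i\}}\ell_{ij}.
\]
This bound does not depend on the earlier labels. Multiplying over $i\in T$ and using~\eqref{eq:total}, we obtain
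\[
\EE X^2\le\exp\bigl(8De^{-\delta D/4}|x|\bigr)\le\exp(\rho^4|x|).
\]

\smallskip\noindent\textbf{Step 4: Concentration.}
Let $Z$ be the largest order of an induced subgraph of $G$ that embeds into $K$. We have shown that
\[
\PP[Z\ge k]\ge\PP[X>0]\ge\frac{(\EE X)^2}{\EE X^2}\ge\tfrac14e^{-\rho^4|x|}.
\]
View $G$ as $n$ independent coordinates, the $i$th being the set of neighbors of $i$ in $[i-1]$. Changing one coordinate changes $Z$ by at most $1$, and the event $Z\ge k$ is certified by $k$ coordinates. Talagrand's inequality~\cite[Theorem~7.7.1]{AlSp} then gives
\[
\PP[Z\le k-t\sqrt k]\cdot\PP[Z\ge k]\le e^{-t^2/4}\qquad\text{for all }t>0.
\]
Take $t=2\rho^2\sqrt{|x|}+|x|^{1/4}$, and note that $k\le|x|$. With probability at least $1-4e^{-\sqrt{|x|}/4}$,
\[
Z\ge(1-6\rho^2)|x|-2\sqrt{|x|}-|x|^{3/4}\ge(1-\rho)|x|-3|x|^{3/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

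We return to $D=\log(n/\tau)$ and $N=m\tau D$, both of which tend to infinity. Fix $\eps\in(0,1/2]$ and let $n$ be large.

Suppose that the event $\alpha_m(G)>\alpha_m^*(P)+\eps N$ has probability at least $e^{-N}$. Condition on it, and let $I\subseteq V\times[m]$ be a proper coloring of a largest $m$-colorable induced subgraph. If $J\subseteq I$, then $J$ is a proper partial coloring of $G$. So~\eqref{eq:spread} holds. The vector $y$ of Lemma~\ref{lem:pin} is substochastic, because $I$ gives each vertex at most one color. Thus
\[
\alpha_m^*(P)\ge\EE|y|\ge\EE|I|-\eps N>\alpha_m^*(P),
\]
a contradiction. Hence a.a.s.\ $\alpha_m(G)\le\alpha_m^*(P)+\eps N$.

For the other direction, apply Lemma~\ref{lem:trim} to a vector that attains $\alpha_m^*(P)$, and let $y$ be the result. If $|y|\le\eps N$, then $\alpha_m^*(P)\le8\eps N$. Otherwise $|y|$ is large, and Lemma~\ref{lem:round} with $A=1$ and $\delta=\eps^2$ gives $\alpha_m(G)\ge(1-o(1))|y|$ a.a.s. In both cases, a.a.s.\ $\alpha_m(G)\ge\alpha_m^*(P)-8\eps N$. \qed

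\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
We have $n/(1+\Delta)\le\tau=O(n/\Delta)$, so the error term in Theorem~\ref{thm:main} is $o(n\log\Delta/\Delta)$. Let $x$ have all entries equal to $\log\Delta/\Delta$. Then $q(x_S)\le(1/2+o(1))|x_S|\log\Delta$ and $h(x_S)=(1-o(1))|x_S|\log\Delta$. So $x$ is admissible and $\alpha_1^*(P)\ge n\log\Delta/\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chi}}\label{sub:chi}

Put $d=np_0$. Since $n/(1+d)\le\tau\le C/p_0$, we have $D=\log d+O(1)$. We begin with a way to cover a small remainder.

\begin{prop}\label{prop:fill}
Fix $\gamma>0$ and put $k=\lceil\gamma d/D\rceil$. For large $n$, if $z\in[0,1]^V$ and $|z|\le\gamma n$, then $z/k$ is $D/4$-admissible.
\end{prop}

\begin{proof}
The vector $x=z/k$ has $|x|\le D/p_0$, so $q(x_S)\le(1/2+o(1))D|x_S|$. Also $h(x_S)\ge|x_S|\log k=(1-o(1))D|x_S|$.
\end{proof}

Taking $z=\one$ shows that $\chi^*(P)\le\lceil d/D\rceil$. Lemma~\ref{lem:trim} with $m=1$ shows that $\chi^*(P)\ge n/(3\tau D)\ge d/(3CD)$. So it suffices to prove
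\[
\chi^*(P)-o(d/D)\le\chi_f(G)\le\chi(G)\le\chi^*(P)+o(d/D)\qquad\text{a.a.s.}
\]
Fix $\eps\in(0,1/2]$. Note that $m\tau D\le2Cn$ whenever $m\le\chi^*(P)$.

\smallskip\noindent\textbf{Upper bound.}
Let $m=\chi^*(P)$, and apply Lemma~\ref{lem:trim} to $m$ admissible vectors with sum $\one$. The trimmed vectors have sum $\one-z$, where $|z|\le14C\eps n$. Add $k=\lceil14C\eps d/D\rceil$ new colors, each with vector $z/k$. Then delete the entries smaller than $e^{-2D}$, at a total cost of $O(n/d)$.

By Proposition~\ref{prop:fill} and Lemma~\ref{lem:orient}, the resulting vector is $\eps^2D$-admissible. Lemma~\ref{lem:round} shows that a.a.s.\ $m+k$ colors suffice for all but
\[
ne^{-\eta D}+O(n/d)+3n^{3/4}\le n/D^2
\]
of the vertices.

We finish as in~\cite{Luc}. For $1\le s\le n/D^2$, put $r=sD^2/n\le1$. By Chernoff's bound, the probability that some $s$ vertices span at least $3sd/D^2$ edges is at most
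\[
\left(\frac{eD^2}{r}\right)^s\left(\frac r2\right)^{3sd/D^2}\le\left(eD^2\,2^{-3d/D^2}\right)^s.
\]
The sum over $s$ tends to $0$. So a.a.s.\ every set of at most $n/D^2$ vertices induces a $6d/D^2$-degenerate graph. The uncolored vertices therefore need only $o(d/D)$ further colors.

\smallskip\noindent\textbf{Lower bound.}
Let $1\le m\le\chi^*(P)$ be an integer for which the event $\chi_f(G)\le m$ has probability at least $e^{-\tau D}$. Condition on this event. Given $G$, choose a random independent set $I$ that contains each vertex with probability exactly $1/m$.

Lemma~\ref{lem:pin} applies to $I$ with one color. Together with Lemma~\ref{lem:trim}, it gives a random admissible $y\in[0,e^{-\eps D}]^V$ with
\[
\EE y\le\one/m,\qquad\EE|y|\ge n/m-8\eps\tau D.
\]
Let $Y$ be the sum of $m$ independent copies of $y$. Each $Y_i$ has mean at most $1$ and variance at most $e^{-\eps D}$. Hence
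\[
\EE\sum_i\min\{Y_i,1\}\ge\EE|Y|-ne^{-\eps D/2}\ge(1-17C\eps)n.
\]
Fix an outcome that attains this bound, and decrease entries until the sum of the $m$ vectors is $\min\{Y_i,1\}$ at each $i$. They remain admissible by Lemma~\ref{lem:orient}. Proposition~\ref{prop:fill} covers the remainder, so $\chi^*(P)\le m+\lceil17C\eps d/D\rceil$.

Consequently, a.a.s.\ $\chi_f(G)\ge\chi^*(P)-\lceil17C\eps d/D\rceil-1$. As $\eps$ was arbitrary, the proof is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor:psd}]
Note that $d_*\ge n/\tau-1\to\infty$. The vector $\one/m$ is admissible once $m\log m\ge(1+o(1))d_*/2$, which gives the upper bound.

Conversely, let $x^1,\dots,x^m$ be admissible with sum $\one$. The function $\tilde q(x)=\frac12\|\sum_ix_iv_i\|^2$ is convex and at most $q(x)+|x|$, while $h$ is concave. So for every $S$,
\[
\frac{|S|\,\bar d(S)}{2m^2}\le\tilde q(\one_S/m)\le\frac1m\sum_{c=1}^m\bigl(h(x^c_S)+|x^c_S|\bigr)\le\frac{|S|}{m}(\log m+1).
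\]
Thus $m(\log m+1)\ge d_*/2$.
\end{proof}

\section{Forbidding an inhomogeneous random graph}\label{sec:ed}

Fix $W$ as in Theorem~\ref{thm:ed}, and put $A=\log(1/\beta)$. For a CRG $K$, define a kernel $\Lambda_K$ on $[0,1]\times V(K)$. Its value at $((\xi,a),(\xi',b))$ is $-\log(1-W(\xi,\xi'))$, $-\log W(\xi,\xi')$ or $0$, according as $ab$ is white, black or gray. Thus $0\le\Lambda_K\le A$.

For a bounded measurable $f\ge0$ on $[0,1]\times V(K)$, put $\bar f(\xi)=\sum_af(\xi,a)$. Define
\[
\varphi_K(f)=\sup_{0\le f'\le f}\frac{\langle f',\Lambda_Kf'\rangle}{\int f'},\qquad
\kappa_K(W)=\inf\Bigl\{\sum_t\varphi_K(f_t):\sum_t\bar f_t\ge1\Bigr\}.
\]
Here $0/0=0$, and the infimum is over finite families. Restricting $f$ to its heaviest label gives $\varphi_K(f)\ge\beta\int f/|V(K)|$, so $\kappa_K(W)>0$. These definitions are modeled on those of~\cite{IK2}.

\subsection{Coloring with a fixed CRG}

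Let $\chi_K(F)$ be the least $m$ with $F\mapsto m\cdot K$. For constant $W$, the next statement is due to Bollob\'as and Thomason~\cite{BT}. For a single white vertex it is, in essence, the formula conjectured in~\cite{MPST}; see also~\cite{IK2}.

\begin{prop}\label{prop:K}
Fix $K$. If $F\sim\GG(n,W)$, then a.a.s.
\[
\chi_K(F)=(\kappa_K(W)+o(1))\,\frac{n}{2\log n}.
\]
\end{prop}

\begin{proof}
Let $L$ be the matrix on $V\times V(K)$ that comes from $p_{ij}=W(\xi_i,\xi_j)$.

\smallskip\noindent\textbf{Upper bound.}
Fix $f$ with values in $[0,1]$, and fix $\phi>\varphi_K(f)$. For $u=(i,a)$, write $f_u=f(\xi_i,a)$. We claim that a.a.s.\ every $S\subseteq V\times V(K)$ satisfies
\begin{equation}\label{eq:sample}
\frac1{n^2}\sum_{u,v\in S}L_{uv}f_uf_v\le\phi z_S,\qquad\text{where }z_S=\frac1n\sum_{u\in S}f_u.
\end{equation}
This is immediate if $z_S\le\phi/A$. So it is enough to bound the left side by $\varphi_K(f)z_S+o(1)$, uniformly in $S$.

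Approximate $f$ and $\Lambda_K$ to within $\gamma^2$ in $L^1$ by averaging over a finite partition of $[0,1]$. By Markov's inequality, with probability $1-O(\gamma)$ this changes both normalized sums by $O(\gamma)$, for all $S$ at once. Given $S$, choose $S'\subseteq[0,1]\times V(K)$ so that, for each cell and label, $S'$ contains the same proportion of the cell as $S$ does of the sample points in it. By the law of large numbers, the approximated sums are within $o(1)$ of the corresponding integrals over $S'$. Those are within $O(\gamma^2)$ of $\langle f\one_{S'},\Lambda_Kf\one_{S'}\rangle$ and $\int f\one_{S'}$. Applying the definition of $\varphi_K$ and letting $\gamma\to0$ proves the claim.

Now fix a family $(f_t)$ as in the definition of $\kappa_K$. Since $\varphi_K$ is monotone, we may assume $\sum_t\bar f_t=1$. Fix $\phi_t>\varphi_K(f_t)$ and $\eps\in(0,1)$. For each $t$, take $m_t=\lceil(1+\eps)\phi_tn/(2\log n)\rceil$ copies of $K$, each with the vector $x_{ia}=f_t(\xi_i,a)/m_t$. By~\eqref{eq:sample},
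\[
q(x_S)\le\frac{|x_S|\log n}{1+\eps},\qquad\text{while}\qquad h(x_S)\ge(1-o(1))|x_S|\log n.
\]
So the combined vector is $(\eps/3)\log n$-admissible and substochastic, with total $n$. Deleting its entries below $n^{-2}$ costs $o(1)$.

Apply Lemma~\ref{lem:round} with $D=\log n$ and with $\max\{1,A,|V(K)|\}$ in place of $A$. It embeds all but $o(n/\log n)$ vertices into $(\sum_tm_t)\cdot K$. Give each remaining vertex its own copy of $K$. This proves the upper bound.

\smallskip\noindent\textbf{Lower bound.}
For $\psi\in L^\infty[0,1]$, define $\Psi(\psi)$ as we defined $\kappa_K(W)$, but with the constraint $\sum_t\bar f_t\ge\psi$. Then $\Psi$ is sublinear and $0\le\Psi(\psi)\le A\|\psi\|_1$. By the Hahn--Banach theorem, there is a bounded function $w$ with
\[
\int w=\kappa_K(W),\qquad\int w\bar f\le\varphi_K(f)\quad\text{for all }f.
\]
Almost surely the $\xi_i$ are distinct Lebesgue points of $w$ in $(0,1)$, and the pairs $(\xi_i,\xi_j)$ with $i\ne j$ are Lebesgue points of $W$. We claim that then every map $\sigma:I\to V(K)$, where $\emptyset\ne I\subseteq V$, satisfies
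\begin{equation}\label{eq:leb}
\sum_{i\in I}w(\xi_i)\le r(\sigma)+A,\qquad\text{where }r(\sigma)=\max_{\emptyset\ne J\subseteq I}\frac{2L(\sigma|_J)}{|J|}.
\end{equation}

Let $f$ put mass $1$ uniformly on an interval of length $\delta$ centered at $\xi_i$, with label $\sigma_i$, for each $i\in I$. Let $\delta\to0$ with $n$ fixed. Then $\int w\bar f$ tends to the left side of~\eqref{eq:leb}.

Suppose $0\le f'\le f$ has mass $y_i\le1$ on the $i$th interval, and write $\ell_{ij}=L_{(i,\sigma_i),(j,\sigma_j)}$. For $i\neq j$, the contribution of the $i$th and $j$th intervals to $\langle f',\Lambda_Kf'\rangle$ differs from $\ell_{ij}y_iy_j$ by at most
\[
\min\{o(1),Ay_iy_j\}\le o(1)(y_i+y_j).
\]
The $i$th interval contributes at most $Ay_i$ with itself. Finally, $\sum_{i\ne j}\ell_{ij}y_iy_j\le r(\sigma)\sum_iy_i$, because the difference of the two sides is multilinear and the inequality holds on $\{0,1\}^I$. Hence $\varphi_K(f)\le r(\sigma)+A+o(1)$, which proves~\eqref{eq:leb}.

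The expected number of embeddings $\sigma$ of nonempty induced subgraphs $F[J]$ with $L(\sigma)>|J|\log(|V(K)|\,n\log n)$ is at most $\sum_{s\ge1}(\log n)^{-s}=o(1)$. So, by~\eqref{eq:leb}, a.a.s.\ every vertex set that embeds into $K$ has $w$-weight at most $(2+o(1))\log n$. The weight of $V$ is a.a.s.\ $(\kappa_K(W)+o(1))n$, and the lower bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ed}}

Put $e(p)=\inf_Kg_K(p)/\kappa_K(W)$. This function is concave, and so it is continuous on $(0,1)$.

It is also positive there. Indeed, let $y$ attain $g_K(p)$, so that $M_K(p)y$ equals $g_K(p)$ on the support of $y$. The single function $f(\xi,a)=y_a$ then shows that $\kappa_K(W)\le Ag_K(p)/\min\{p,1-p\}$.

For every $K$ we have $F\not\mapsto(\chi_K(F)-1)\cdot K$. By Theorem~\ref{thm:known}(a) and~(b),
\[
\ed_{\forb(F)}(p)\le\frac{g_K(p)}{\chi_K(F)-1}.
\]
Proposition~\ref{prop:K} now gives the upper bound, for every $p\in(0,1)$.

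For the lower bound we follow~\cite[Lemma~37]{MR}. Let $p\in(1/3,2/3)$ and $\eps\in(0,1)$. By Theorem~\ref{thm:known}, there is a finite set $\cc$ of CRGs, depending only on $p$ and $\eps$, with the following property. For every $F$, some $K'=\bigoplus_{C\in\cc}\mu_C\cdot C$ satisfies $F\not\mapsto K'$ and $g_{K'}(p)\le(1+\eps)\,\ed_{\forb(F)}(p)$.

Fix an integer $k\ge|\cc|/\eps$, and split $V$ in advance into $k$ nearly equal parts. By Proposition~\ref{prop:K}, a.a.s.\ every part embeds into $m_C\cdot C$ for every $C\in\cc$, where
\[
m_C=\left\lceil\frac{(1+\eps)\kappa_C(W)\,n}{2k\log n}\right\rceil.
\]
Since $F\not\mapsto K'$, we must have $\sum_C\lfloor\mu_C/m_C\rfloor<k$. Therefore
\[
\frac1{g_{K'}(p)}=\sum_{C}\frac{\mu_C}{g_C(p)}\le(k+|\cc|)\max_C\frac{m_C}{g_C(p)}\le\frac{((1+\eps)^2+o(1))\,n}{2e(p)\log n}.
\]
This is the lower bound on $(1/3,2/3)$. For $p>1/3$, concavity gives $\ed_{\forb(F)}(1/3)\ge\ed_{\forb(F)}(p)/(3p)$. Letting $p\to1/3$ settles that endpoint, and the other is symmetric.

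It remains to give the example. Split $[0,1]$ into two halves. Let $W=\beta$ inside each half and $W=1-\beta$ between them, and put $a=-\log(1-\beta)$. Let $\circ$ and $\bullet$ be the one-vertex CRGs, so that $\chi_\circ(F)=\chi(F)$ and $\chi_\bullet(F)=\chi(F^c)$. The indicators of the two halves show that $\kappa_\circ(W)\le a$. The constant function $1$ shows that $\kappa_\bullet(W)\le A/2+a$.

Let $K$ consist of two black vertices joined by a white edge. Then $g_K(p)\le1/2$. Suppose $f$ has masses $y_1,y_2$ on the two halves with the first label, and $z_1,z_2$ with the second. Then
\[
\langle f,\Lambda_Kf\rangle\ge A\bigl((y_1+z_2)^2+(y_2+z_1)^2\bigr)\ge\frac A2\Bigl(\int f\Bigr)^2.
\]
So $\kappa_K(W)\ge A/2$ and $e(p)\le1/A$. In the same units, the right side of~\eqref{eq:tent} is at least $\min\{p/a,(1-p)/(A/2+a)\}$. For fixed $p\in(0,1/2)$, this exceeds $1/A$ when $\beta$ is small enough. \qed

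\section{Discussion}\label{sec:disc}

The first example below shows why the entropy of each coordinate enters Definition~\ref{def:adm}. The second shows that the hypothesis $\max p_{ij}\to0$ is needed.

\subsection{Structure at intermediate scales}\label{sub:scales}

Fix $a,b\in(0,1)$, and let $p_0\to0$ and $d=np_0\to\infty$. Split $V$ into clusters of size about $d^a/p_0$. Let $p_{ij}=bp_0$ inside clusters and $p_{ij}=p_0$ between them. Then a.a.s.
\begin{equation}\label{eq:cluster}
\chi(G)=(1+o(1))\min\{1,b/a\}\,\frac{d}{2\log d}.
\end{equation}
Only a vanishing fraction of the entries of $P$ differ from $p_0$, yet the answer depends on both $a$ and $b$.

The upper bound comes from vectors that are constant on $V$ or on one cluster. For the lower bound, let $x$ be admissible with $|x|=zD/p_0$. Let $S$ be the union of the clusters in which $x$ has mass at least $1/p_0$, and write $|x_S|=yD/p_0$. By Lemma~\ref{lem:trim}, $z=O(1)$, so $S$ consists of $O(D)$ clusters.

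We measure $h$ and $q$ in units of $D^2/p_0$ and omit $o(1)$ terms. Concavity of $h$ gives $h(x_S)\le ay$ and $h(x)\le ay+z-y$. Also $2q(x_S)\ge by^2$ and $2q(x)\ge z^2-(1-b)y^2$. Admissibility therefore implies
\[
y\le y_0:=2a/b,\qquad z^2-2z\le(1-b)y^2-2(1-a)y.
\]
The last expression is convex in $y$. It equals $0$ at $y=0$ and $y_0^2-2y_0$ at $y=y_0$. Hence $z\le\max\{2,y_0\}$, and~\eqref{eq:cluster} follows from Theorem~\ref{thm:chi}.

\subsection{Dense matrices}

Fix $0<a<b<1$, and choose each $p_{ij}$ from $\{a,b\}$ by a fair coin. Then $\tau=\Theta(1)$. Averaged over $P$, the graph $G$ is $\GG(n,(a+b)/2)$. So a.a.s.\ $\alpha(G)\sim2\log n/L_0$, where $L_0=-\log(1-(a+b)/2)$.

Let $L_1$ be the mean of $-\log(1-a)$ and $-\log(1-b)$. By strict convexity, $L_1>L_0$. Let $E$ be obtained from $L$ by subtracting $L_1$ off the diagonal. By Hoeffding's inequality and a union bound, a.a.s.
\[
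|\langle\one_S,E\one_T\rangle|=O\Bigl(\sqrt{\log n}\,\bigl(|S|\sqrt{|T|}+|T|\sqrt{|S|}\bigr)\Bigr)\qquad\text{for all }S,T\subseteq V.
\]
Let $y$ be a trimmed vector from Lemma~\ref{lem:trim}, so that $|y|=O(\log n)$ and $y_i\le e^{-\eps D}$. Integrating the bound above over the level sets of $y$ gives
\[
|\langle y,Ey\rangle|=O\bigl(\sqrt{\log n}\,|y|^{3/2}e^{-\eps D/2}\bigr)=o(1).
\]
Thus $2q(y)=L_1|y|^2+o(1)$. By~\eqref{eq:h}, we get $\alpha_1^*(P)\le(2+o(1))\log n/L_1$. So the conclusion of Theorem~\ref{thm:main} fails for most such $P$.

\section{Questions and future work}\label{sec:quest}

\subsection{General matrices}

Theorem~\ref{thm:main} ignores $o(n)$ vertices, and these can decide the chromatic number. An extension of Theorem~\ref{thm:chi} to matrices with small support should therefore need a local hypothesis.

\begin{quest}
Let $G$ be formed by keeping each edge of an $r$-regular claw-free graph with probability $p\to0$, where $rp\ge(\log n)^{\omega(1)}$. Is $\chi(G)=(1+o(1))\chi^*(P)$ a.a.s.?
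\end{quest}

\begin{quest}
Suppose all $p_{ij}$ lie in a fixed interval $[\beta,1-\beta]$. Is $\chi(G)=(1+o(1))\chi_f(G)$ a.a.s.?
\end{quest}

\subsection{The edit distance function outside $[1/3,2/3]$}

The restriction on $p$ in Theorem~\ref{thm:ed} enters only through Theorem~\ref{thm:known}(c). For other values of $p$, a CRG with large components might do better than every fixed CRG.

\begin{quest}
Let $F\sim\GG(n,W)$ with $W$ as in Theorem~\ref{thm:ed}, and let $p\in(0,1/3)$. Does $(n/\log n)\,\ed_{\forb(F)}(p)$ converge in probability? If so, is the limit given by the formula of Theorem~\ref{thm:ed}?
\end{quest}

\end{document}
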